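# Exact reconstruction of k-inflation from $n_s(N)$ and reheating constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconstruct the potential of k-inflation with kinetic term $K(X)=k_{n+1}X^n$ from the scalar spectral index $n_s(N)$, for every $n\ge1$ and without the slow-roll approximation. A variational formula determines the background uniquely from the spectrum. It implies an exact sum rule for $n_s$ and pointwise two-sided bounds, which fix the Mukhanov function $z^2$ to 0.2% for typical attractors. We prove that a smooth red attractor is the exact spectral index of some potential for all large $N$ if and only if $\int^\infty dN/\mathcal P_S$ converges. We apply this to (i) $n_s-1=-2/N$, (ii) $n_s-1=-p/N$ and (iii) $n_s-1=-\beta/N^q$, and obtain the shape of the plateau and the reheating temperature in each case.

## I. Introduction

Inflation explains the flatness of the universe and supplies the perturbations observed in the cosmic microwave background (CMB). Planck, ACT, SPT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and a 95% bound $r<0.034$ on the tensor-to-scalar ratio. Adding DESI raises the index to $0.9728\pm0.0029$ [1]. A comparison with these numbers also involves reheating, which fixes when the pivot scale left the horizon [2].

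In k-inflation the Lagrangian is non-linear in the kinetic term $X$ [3]. The choice $K(X)=k_{n+1}X^n$ gives a constant sound speed and lowers $r$ [4], and it continues to be tested against new data [5].

Instead of postulating a potential, one can derive it from an attractor $n_s(N)$, where $N$ counts $e$-folds [6]. Herrera, Housset, Osses and Videla [7] did this for $K\propto X^n$ and the three attractors above. They worked at leading order in slow roll, found $V(\phi)$ for $n\le2$, and left reheating for the third attractor open. A varying sound speed was later treated in the same approximation [8].

Several works go beyond leading order. Perturbative inverse formulas were derived in Ref. [9], and the slow-roll expansion has been carried to very high order [10]. Starobinsky [11] solved the case $n_s=1$ exactly, and asked how accurate the expansion is and how degenerate the exact problem is. The closest work is the inverse-scattering approach of Habib, Heitmann and Jungman [12], implemented numerically in Ref. [13] and in the Born approximation in Ref. [14]. The inversions in Refs. [13, 14] assume that $z''/z$ is a short-range perturbation of a centrifugal term. As we shall see, the attractors $n_s-1=-p/N$ violate that assumption. To our knowledge it has not been shown that any potential produces them exactly, and no error bound is known for their reconstruction.

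The goal of this work is to settle both points. Our main results are:

- the exact reconstruction formula (13) and the sum rule (14);
- the pointwise bounds (20) and (22), whose hypotheses on $n_s$ replace the slow-roll conditions;
- the necessary and sufficient condition (24) for an attractor to be realized.

The extremal principle behind Eq. (13) is classical in the theory of Krein strings [15], and trial functions and multipliers are standard tools for the analogous Christoffel functions [16]. Asymptotic relations between a string and its spectral measure are also known [17]. Our contribution is their use for the inflationary spectrum, the pointwise estimates, and the construction of the background.

Section II develops the framework. Sections III, IV and V treat the three attractors, and Section VI concludes. We set $c=\hbar=M_{pl}=1$.

## II. k-inflation: Theoretical framework

### A. Inflationary dynamics

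For $\mathcal L=k_{n+1}X^n-V(\phi)$, with $X=\dot\phi^2/2$, $k_{n+1}>0$ and $n\ge1$, a flat universe obeys

$$3H^2=(2n-1)k_{n+1}X^n+V,\qquad -\dot H=n\,k_{n+1}X^n. \tag{1}$$

The sound speed is $c_s=(2n-1)^{-1/2}$. Let $\epsilon=-\dot H/H^2$ and $z=a\sqrt{2\epsilon}/c_s$, and let $\tau$ be conformal time. The subscript $e$ marks the end of inflation, where $\epsilon=1$. We define

$$x=a_eH_e(\tau_e-\tau),\qquad u=\frac{a_e}{a},\qquad y=\frac{z_e}{z}=\frac{u}{\sqrt\epsilon}, \tag{2}$$

and primes will denote $d/dx$. Then $u'=H/H_e\equiv h$ and $h'=\epsilon h^2/u$, so

$$u''=\frac{u\,u'^2}{y^2},\qquad u(0)=u'(0)=1. \tag{3}$$

Solving Eq. (1) for $V$ and $\dot\phi$ gives

$$V=H_e^2h^2\Big[3-\frac{2n-1}{n}\,\epsilon\Big],\qquad \phi'=\frac{\sqrt2}{H_eu}\Big(\frac{\epsilon H_e^2h^2}{n\,k_{n+1}}\Big)^{1/2n}. \tag{4}$$

Conversely, a positive function $y$ and a solution of Eq. (3) define $V(\phi)$ through Eq. (4), because $\phi$ is monotonic. The field equation then follows from Eq. (1).

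By a *history* we mean a solution on $0\le x<\infty$ with $0<\epsilon\le1$ and $y\in C^2$, such that $b'$ and $b^2$ are integrable, where $b=y'/y$. The integrability ensures that the Bunch–Davies state exists. No slow-roll condition is imposed.

It is useful to introduce $\sigma=\ln(1+x)$, $v=u/(1+x)$, $R=v/h$ and $W=y^2/(1+x)^2$. Then $\epsilon=v^2/W$, and Eq. (3) gives

$$\frac{dR}{d\sigma}=1-R-\epsilon,\qquad \frac{d\ln v}{d\sigma}=\frac1R-1,\qquad \frac{dh^{-1}}{d\sigma}=-\frac vW,\qquad \frac{dh^{-2}}{d\sigma}=-\frac{2R}{W}. \tag{5}$$

The first equation yields $1-R=\int_0^\sigma e^{\sigma'-\sigma}\epsilon\,d\sigma'$. Hence $R\le1$ and $v$ increases. The third then yields $1/h\ge v\int_\sigma^\infty d\sigma'/W$. Since $\epsilon\le vh/W$, every history satisfies

$$\epsilon\le\Big(W\int_\sigma^\infty\frac{d\sigma'}{W}\Big)^{-1},\qquad I\equiv\int_0^\infty\frac{d\sigma}{W}\le1. \tag{6}$$

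In the other direction, if a given $y$ has $I<1/2$, the last of Eqs. (5) gives $h^{-2}\ge1-2I$, and the solution of Eq. (3) exists for all $x$.

### B. Perturbations

We measure wavenumbers in units of $a_eH_e/c_s$ and set $N=-\ln k$. At sound-horizon crossing this is $N=\ln(a_eH_e/aH)=\sigma+\ln R$, the $e$-fold number of Ref. [18]. It differs from $\ln(a_e/a)$ by $\ln h$.

The Mukhanov–Sasaki equation [3] with Bunch–Davies conditions reads

$$f_k''+(k^2-b^2+b')f_k=0,\qquad f_k\sim e^{ikx}\quad(x\to\infty). \tag{7}$$

The curvature spectrum at the end of inflation is

$$\mathcal P_S=\mathcal P_e\,Q(k),\qquad Q=k^2|f_k(0)|^2,\qquad \mathcal P_e=\frac{H_e^2}{8\pi^2c_s}, \tag{8}$$

and $n_s-1=d\ln Q/d\ln k$. Since $f_k(0)\to1$ at large $k$, the spectrum determines $\mathcal P_e=\lim_{k\to\infty}\mathcal P_S/k^2$.

We now identify $k^2/Q$ as a spectral density. Let $\Psi(x,k)$ solve

$$-\Psi''+U\Psi=k^2\Psi,\qquad \Psi(0)=1,\quad\Psi'(0)=b_0. \tag{9}$$

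We use three standard facts, valid for real continuous $U$ [19].

1. There is a spectral measure $\mu$ such that $F(k)=\int\omega(x)\Psi(x,k)\,dx$ obeys $\int F^2d\mu=\int\omega^2dx$.
2. One has $\Psi(x,k)=\cos kx+\int_0^x\mathcal K(x,x')\cos kx'\,dx'$ with $\mathcal K$ continuous.
3. If $U$ is integrable, $\mu$ is unique. It consists of eigenvalues with $k^2\le0$ and, for $k>0$, of

$$d\mu=\frac2\pi\,\frac{k^2\,dk}{|e_k'(0)-b_0e_k(0)|^2}, \tag{10}$$

where $e_k\sim e^{ikx}$ solves the differential equation in (9).

Take $U=y''/y=b'+b^2$ and $b_0=b(0)$, so that $\Psi(x,0)=y$. By Eq. (7), the function $g_k=f_k'+bf_k$ satisfies $g_k'-bg_k=-k^2f_k$. A further differentiation gives $-g_k''+Ug_k=k^2g_k$. Thus $e_k=g_k/ik$, and the denominator in Eq. (10) equals $Q$.

The quadratic form of the problem (9) is $\int(g'-bg)^2dx$, so there is no negative eigenvalue. There is no zero eigenvalue either, because $y\ge u\ge1$ is not square integrable. This step is what excludes the dual backgrounds of Ref. [20]. Therefore

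$$d\mu=\frac2\pi\,\frac{k^2\,dk}{Q(k)}. \tag{11}$$

### C. Reconstructing $V(\phi)$ without slow roll

Let $\mathcal B_x$ be the space of cosine transforms of real functions in $L^2(0,x)$. By the Paley–Wiener theorem, these are the even entire functions of exponential type at most $x$ that are real and square integrable on the real axis. Define

$$\mathcal C(x)=\max_{F\in\mathcal B_x}\frac{F(0)^2}{\|F\|^2},\qquad \|F\|^2=\frac2\pi\int_0^\infty\frac{k^2F^2}{Q}\,dk. \tag{12}$$

This function depends only on the spectrum, and it increases with $Q$.

A Volterra operator of the second kind is invertible. By fact 2, the transforms $F=\int_0^x\omega\Psi\,dx'$ therefore fill $\mathcal B_x$ exactly. They satisfy $\|F\|^2=\int_0^x\omega^2dx'$ and $F(0)=\int_0^x\omega y\,dx'$. The Cauchy–Schwarz inequality is saturated by $\omega=y$, and we obtain

$$\boxed{\ \int_0^x y^2\,dx'=\mathcal C(x).\ } \tag{13}$$

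Given $\mathcal P_S(N)$ for all real $N$, Eq. (8) fixes $H_e$, Eq. (13) fixes $y$, and Eqs. (3) and (4) fix the potential. **For given $n$ and $k_{n+1}$, the spectrum determines $V(\phi)$ uniquely on the range traversed by the field, up to a shift and reflection of $\phi$.** The usual free integration constant is encoded in the modes with $N<0$.

A simple example is $y=1+\lambda x$. Here $f_k=e^{ikx}[1+i\lambda/(ky)]$, so $Q=k^2+\lambda^2$ and $\mathcal C=x+\lambda x^2+\lambda^2x^3/3$.

From now on we consider spectra with bounded $n_s$. Let $F_x$ be the maximizer in Eq. (12) with $F_x(0)=1$. A bar will denote the average with probability measure $\mathcal C F_x^2\,d\mu$. Writing $F(k)=\Phi(kx)$ gives

$$\frac{x^3}{\mathcal C(x)}=\min_{\Phi\in\mathcal B_1,\ \Phi(0)=1}\ \frac2\pi\int_0^\infty\frac{s^2\,\Phi(s)^2}{Q(s/x)}\,ds .$$

Freeze $\Phi$ at its optimal value for $x=x_0$. The integral then lies above the left side for all $x$ and touches it at $x_0$, so their derivatives agree there. Since $\partial_{\ln x}Q(s/x)^{-1}=(n_s-1)/Q$, we find the sum rule

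$$\boxed{\ \frac{x\,y^2}{\mathcal C}=\frac{d\ln\mathcal C}{d\ln x}=4-\overline{n_s}.\ } \tag{14}$$

The weight is positive, so bounds on $n_s$ give pointwise bounds on $z$.

### D. Accuracy of the reconstruction

Choose a reference index $n_*=4-2\nu$ with $0<\nu\le2$ and an amplitude $A$. Write $Q=Ak^{n_*-1}\Theta(k)$ and $D=\sup|n_s-n_*|$, and define

$$\langle\,\cdot\,\rangle=2\nu\int_0^\infty(\,\cdot\,)\,J_\nu^2(kx)\frac{dk}{k},\qquad \mathcal C_\nu=\frac{\kappa_\nu Ax^{2\nu}}{2\nu},\qquad \kappa_\nu=\frac{2\pi}{4^\nu\Gamma(\nu)^2}. \tag{15}$$

The window is normalized to $\langle1\rangle=1$, and $\kappa_{3/2}=1$.

*Lower bound.* The function $F_0=2^\nu\Gamma(\nu+1)J_\nu(kx)/(kx)^\nu$ lies in $\mathcal B_x$. It has $F_0(0)=1$ and $\|F_0\|^2=\langle\Theta^{-1}\rangle/\mathcal C_\nu$. Hence

$$\mathcal C/\mathcal C_\nu\ge\Lambda_-\equiv\langle\Theta^{-1}\rangle^{-1}. \tag{16}$$

*Upper bound.* Let $x>2$, $G=(\sin k/k)^2$ and $F\in\mathcal B_{x-2}$. Then

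$$\int_0^\infty F\,G\,J_\nu(kx)(kx)^\nu\,\frac{dk}{k}=2^{\nu-1}\Gamma(\nu)F(0). \tag{17}$$

To see this, put $s=kx$ and integrate $FG\,s^{\nu-1}H^{(1)}_\nu(s)$ along the real axis, passing above the origin. The integrand is $O(|s|^{\nu-7/2})$ in the upper half plane, so the total vanishes. The two half-lines add up to twice the left side of Eq. (17). Near the origin $s^{\nu-1}H_\nu^{(1)}\simeq-i2^\nu\Gamma(\nu)/(\pi s)$, so the small semicircle contributes $-2^\nu\Gamma(\nu)F(0)$.

Applying Cauchy–Schwarz to Eq. (17) gives $\mathcal C(x-2)\le\mathcal C_\nu(x)\langle G^2\Theta\rangle$. By Eq. (14), $d\ln\mathcal C/d\ln x\le2\nu+D$. Therefore

$$\mathcal C/\mathcal C_\nu\le\Lambda_+\equiv(1-2/x)^{-2\nu-D}\langle G^2\Theta\rangle. \tag{18}$$

*Pointwise bound.* The difference $F_0-F_x$ vanishes at $k=0$, so it is orthogonal to the maximizer $F_x$. Thus

$$\mathcal C\|F_0-F_x\|^2=\mathcal C\|F_0\|^2-1\le\Lambda_+/\Lambda_--1.$$

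Using $F_x^2\le2F_0^2+2(F_0-F_x)^2$, we get

$$\overline{|n_s-n_*|}\le\eta\equiv2\Lambda_+\Big\langle\frac{|n_s-n_*|}{\Theta}\Big\rangle+2D\Big(\frac{\Lambda_+}{\Lambda_-}-1\Big). \tag{19}$$

Inserting Eqs. (16), (18) and (19) in the sum rule gives

$$\boxed{\ \Lambda_-\Big(1-\frac\eta{2\nu}\Big)\le\frac{y^2}{\kappa_\nu A\,x^{2\nu-1}}\le\Lambda_+\Big(1+\frac\eta{2\nu}\Big).\ } \tag{20}$$

Both sides are explicit integrals of the spectrum.

*Explicit constants.* Let $N_*\ge40$ and $n_*=n_s(N_*)\in[0.9,1]$. Normalize $\Theta=1$ at $N_*$ and put $\xi=N_*-N$. Assume that

- (a) $|dn_s/dN|\le\alpha\le10^{-2}$ for $|\xi|\le15$;
- (b) $D\le5$, and $e^{-|\xi|/4}\le\Theta\le e^{|\xi|/4}\max(1,k^2)$ for $|\xi|>15$.

The Weber–Schafheitlin integral [21] gives

$$\langle(kx)^m\rangle=\frac{2^m\,\nu\,\Gamma(1-m)\,\Gamma(\nu+m/2)}{\Gamma(1-m/2)^2\,\Gamma(\nu+1-m/2)},\qquad -2\nu<m<1. \tag{21}$$

Choose the time $\ln x=N_*+\ell_\nu$, where $\ell_\nu=\ln2+\psi(\nu)+1/(2\nu)\in[1.06,1.10]$ and $\psi$ is the digamma function. By Eq. (21), $\xi$ then has mean zero, variance $\pi^2/12+1/(4\nu^2)$ and fourth cumulant $7\pi^4/120+3/(8\nu^4)$. Hence $\langle\xi^2\rangle\le0.934$ and $\langle\xi^4\rangle\le8.4$.

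For the tails we use $|J_\nu(s)|\le(s/2)^\nu/\Gamma(\nu+1)$ and, for $s>\nu$, $J_\nu^2(s)\le2/(\pi\sqrt{s^2-\nu^2})$ [21]. They bound the density of $\xi$ by $0.7e^{-|\xi|}$ for $|\xi|>15$. Since $G^2\max(1,k^2)\le1$, this region contributes at most $\delta=2.43\times10^{-5}$ to each of $\langle G^2\Theta\rangle$ and $\langle\Theta^{-1}\rangle$.

For $|\xi|\le15$ we have $\theta\equiv|\ln\Theta|\le\alpha\xi^2/2\le9/8$. In this range $\cosh\theta\le1+0.56\theta^2$, $e^\theta\le1+\theta+1.12\theta^2$ and $e^\theta\le1+1.85\theta$. The prefactor in Eq. (18) differs from one by less than $10^{-15}$. It follows that

$$\begin{aligned}
\Lambda_+,\ \Lambda_-^{-1}&\le1+0.491\alpha+2.5\times10^{-5},\\
\Lambda_+/\Lambda_--1&\le2.4\alpha^2+5\times10^{-5},\\
\langle|n_s-n_*|/\Theta\rangle&\le\alpha+5\delta .
\end{aligned}$$

The second line uses $\langle G^2\Theta\rangle\langle\Theta^{-1}\rangle\le\frac14\langle G^2\Theta+\Theta^{-1}\rangle^2$. The third uses $\langle|\xi|\rangle\le0.967$ and $\langle|\xi|^3\rangle\le2.81$.

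Thus $\eta\le2.25\alpha+7.5\times10^{-4}$. Since $\mathcal P_ey^2/x^2=[4\pi^2c_s^3z^2(\tau_e-\tau)^2]^{-1}$, Eq. (20) becomes

$$\boxed{\ \left|\frac{[4\pi^2c_s^3z^2(\tau_e-\tau)^2]^{-1}}{\kappa_\nu\,e^{(1-n_*)\ell_\nu}\,\mathcal P_S(N_*)}-1\right|\le\frac54\,\alpha+3\times10^{-4}.\ } \tag{22}$$

The central value is the familiar power-law amplitude [22]. Equation (22) shows that a small running forces the background to follow it.

*Dependence on the end of inflation.* Suppose that two histories, both with $\sup n_s<4$, have the same $\mathcal P_S$ for $k\le k_c$. Both spectra grow as $k^2$, so their ratio lies between $1/M$ and $M$ for some $M\ge2$. Define $\|\cdot\|_i$ and $\hat{\mathcal C}_i$ by Eq. (12) with $\mathcal P_{S,i}$ in place of $Q$.

Let $G_c=\sin(Lk)/(Lk)$ with $L=\sqrt M/k_c$. Then $\|FG_c\|_2\le\|F\|_1$, so $\hat{\mathcal C}_2(x+L)\ge\hat{\mathcal C}_1(x)$. The same holds with 1 and 2 exchanged. By Eq. (14), $\hat{\mathcal C}_2/\hat{\mathcal C}_1=1+O(1/x)$.

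Now let $F_1$ and $F_2$ be the maximizers. We have $\|F_1G_c\|_1^2\ge1/\hat{\mathcal C}_1(x+L)$, while $G_c^2\le1/2$ for $k>k_c$. So only a fraction $O(1/x)$ of $\|F_1\|_1^2$ comes from $k>k_c$. Orthogonality then gives

$$\|F_1-F_2\|_2^2=\|F_1\|_2^2-\|F_2\|_2^2=O(1/x)\,\|F_2\|_2^2.$$

The two averages $\overline{n_s}$ therefore differ by $O(x^{-1/2})$, and

$$\frac{\mathcal P_{e,2}\,y_2^2}{\mathcal P_{e,1}\,y_1^2}=1+O(e^{-\sigma/2}). \tag{23}$$

An attractor thus fixes $z$ to all orders in $1/N$, however inflation ends.

### E. Which attractors can be realized

Let $n_s(N)$ be smooth for $N\ge N_0\ge0$, with bounded derivatives of all orders and $1/2\le n_s\le1$. Fix the amplitude at one point. We now show that **a history with exactly this spectrum for all $N\ge N_0+1$ exists if and only if**

$$\boxed{\ \int^\infty\frac{dN}{\mathcal P_S(N)}<\infty.\ } \tag{24}$$

When the condition holds, there is such a history for every $n\ge1$ and every sufficiently small $H_e$.

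*Necessity.* Take $\nu=3/2$ and $A=Q(1/x)$, with $x$ large. For $kx\le1$ we have $\Theta\le(kx)^{-1/2}$, and for $kx\ge1$ the product $G^2\Theta$ is bounded uniformly in $x$. Equations (14) and (18) give $W=O(Q(1/x))$. The bound $I\le1$ in Eq. (6) then implies Eq. (24).

*Sufficiency.* Multiply $1-n_s$ by a smooth cutoff that equals 0 for $N\le N_0$ and 1 for $N\ge N_0+1$. Call the resulting spectrum $\mathcal P_f$. It equals a constant $\mathcal P_1$ for $N\le N_0$.

Let $\chi(k)$ rise smoothly from 0 for $k\le1$ to 1 for $k\ge2$, with $0\le\chi'\le2$. Put $S=\int_0^\infty\mathcal P_1\,dN/\mathcal P_f$, and choose $H_e$ and $Q$ such that

$$\lambda^2\equiv\frac{\mathcal P_1}{\mathcal P_e}\ge\max(1024,\,160S),\qquad Q=\frac{\mathcal P_f}{\mathcal P_e}+k^2\chi. \tag{25}$$

This $Q$ has $1/2\le n_s\le3$, and all derivatives of $n_s(N)$ are bounded. We proceed in three steps.

*Step 1: the function $y$.* We use the following case of the Gelfand–Levitan theorem [23]. Let $w(k)>0$ be continuous for $k>0$, with $w-2/\pi$ integrable, and suppose that the cosine transform of $w-2/\pi$ is smooth on $[0,\infty)$. Then $w\,dk$ is the spectral measure of a problem (9) with smooth real $U$.

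For $w=2k^2/(\pi Q)$, the transform is $-\lambda e^{-\lambda x}$ plus an entire function, because $Q=k^2+\lambda^2$ for $k\ge2$. So the theorem applies, and we set $y=\Psi(x,0)$. The derivations of Eqs. (13), (14) and (16) use only facts 1 and 2 and the form of $\mu$, so they hold here. Since $n_s\le3$, they give $y^2\ge\mathcal C/x>0$.

*Step 2: the spectrum of $y$.* Fix $x_0$ and give $\mathcal B_1$ the norm $\int s^2\Phi^2ds/Q(s/x_0)$. By Parseval's identity this is a Hilbert space. Let $e$ represent evaluation at $s=0$, and let $\mathcal T_x$ be the compression to this space of multiplication by $Q(s/x_0)/Q(s/x)$. Then $\mathcal C(x)/x^3\propto(e,\mathcal T_x^{-1}e)$.

At $x=x_0$ the operator is the identity, and its derivatives in $\ln x$ have norms bounded independently of $x_0$. Hence

$$|x^j\mathcal C^{(j)}|\le c_j\,\mathcal C\le c_j\,x\,\mathcal C'$$

with constants $c_j$. It follows that $b=\mathcal C''/(2\mathcal C')=O(1/x)$ and $b'=O(1/x^2)$. The Bunch–Davies modes therefore exist, and uniqueness of $\mu$ in fact 3 gives $k^2|f_k(0)|^2=Q$.

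*Step 3: the background.* We have $Q\ge k^2+\lambda^2/4$. Comparison with the example of Section II C gives $y^2\ge\mathcal C/x\ge(1+\lambda x/4)^2$.

Next apply Eq. (16) with $\nu=3/2$ and $A=\mathcal P_f(\ln x)/\mathcal P_e$. Here $\Theta^{-1}\le1+(kx)^{1/2}$, and Eq. (21) gives $\langle(kx)^{1/2}\rangle<2.04$. Thus $y^2\ge x^2\mathcal P_f(\ln x)/(10\mathcal P_e)$.

Using the first bound for $x\le1$ and the second for $x\ge1$, we obtain

$$I=\int_0^\infty\frac{1+x}{y^2}\,dx\le\frac8\lambda+\frac{20S}{\lambda^2}\le\frac38 .$$

By Section II A, the solution of Eq. (3) is global and $h\le2$. Then $u\le1+2x<y$, so $\epsilon<1$ for all $x>0$. Equation (4) supplies a smooth positive potential, which completes the proof.

*Behavior at large $N$.* Consider any history with $n_s=1-\beta/N^q$ at large $N$, where $0\le q\le1$ and $\beta>0$, with $\beta\le1/2$ if $q=0$. Apply Eq. (20) with $N_*=\ln x$ and $n_*=n_s(N_*)$.

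For $|\xi|\le\sqrt{N_*}$ we have $n_s-n_*=O(N_*^{-1-q}|\xi|)$ and $\ln\Theta=O(N_*^{-1-q}\xi^2)$. Elsewhere $G^2\Theta$ and $\Theta^{-1}$ are $O(e^{|\xi|/2})$, while the window is $O(e^{-|\xi|})$. Therefore

$$\mathcal P_eW=\kappa_\nu\,\mathcal P_S(\sigma)\big[1+O(\sigma^{-1-q})\big],\qquad \nu=2-\tfrac12n_s(\sigma). \tag{26}$$

For $0<q\le1$, Eq. (6) now gives $\epsilon=O(\sigma^{-q})$, and Eq. (5) gives $1-R=O(\sigma^{-q})$. Slow roll is thus a consequence of the attractor. Integrating the last of Eqs. (5) and using Eq. (4), we find

$$\frac1V=B+\frac{1+O(N^{-q})}{12\pi^2c_s}\int_N^\infty\frac{dN'}{\mathcal P_S(N')},\qquad B=\frac1{3H_\infty^2}\ge0, \tag{27}$$

where $H_\infty$ is the limit of $H$ in the far past. The leading term is the slow-roll result of Ref. [7], which here acquires a proven remainder. A negative $B$ can describe only a finite range of $N$.

The histories constructed above have $B>0$. In that case $V\to V_\infty=1/B$, and Eqs. (4), (5) and (26) give the asymptotic proportionalities

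$$V_\infty-V\propto\int_N^\infty\frac{dN'}{\mathcal P_S},\qquad \frac{d\phi}{dN}\propto\mathcal P_S^{-1/2n}. \tag{28}$$

These also hold for $q=0$, since $\epsilon\le h^2/W\to0$.

### F. Reheating

We use the standard description [2], in which reheating lasts $N_{re}$ $e$-folds with a constant equation of state $w_{re}$ and entropy is conserved afterwards:

$$\frac{\pi^2}{30}g_{re}T_{re}^4=3H_e^2\,e^{-3(1+w_{re})N_{re}},\qquad a_ee^{N_{re}}T_{re}=\Big(\frac{43}{11g_{re}}\Big)^{1/3}a_0T_0 .$$

The pivot scale $k_*$ has $e^{N_*}=a_eH_e/(c_sk_*)$ by definition. For $g_{re}=100$ and $k_*/a_0=0.05\ {\rm Mpc}^{-1}$, this gives

$$N_*=N_{\rm inst}-\frac{1-3w_{re}}4N_{re},\qquad N_{\rm inst}=61.38+\frac12\ln\big[(2n-1)H_e\big]. \tag{29}$$

For $w_{re}\ne1/3$ it follows that

$$T_{re}=0.55\,H_e^{1/2}\exp\Big[-\frac{3(1+w_{re})}{1-3w_{re}}\,(N_{\rm inst}-N_*)\Big]. \tag{30}$$

In these relations $H_e$ is a parameter of an exact solution. It need not be estimated by extending slow roll to $\epsilon=1$. For tensor modes we use the usual leading-order formula $r\simeq2H_*^2/(\pi^2\mathcal P_S)$, with $\mathcal P_S(N_*)=2.1\times10^{-9}$.

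## III. First attractor $n_s-1=-2/N$

### A. Dynamics of inflation

Here $\mathcal P_S\propto N^2$ and Eq. (24) holds. Exact models therefore exist for every $n\ge1$. For $n>1$ and $B>0$, Eq. (28) gives

$$V_\infty-V\propto\phi^{-n/(n-1)}\qquad(\phi\to\infty). \tag{31}$$

For $n=1$ the approach to the plateau is exponential. The cases $n=1$ and $n=2$ agree with Ref. [7].

### B. Cosmological perturbations

Take $N_*=55$, and suppose that the attractor holds for $40\le N\le70$. Then $\alpha=1.25\times10^{-3}$. For any continuation obeying condition (b), Eq. (22) fixes $z^2$ to within 0.19%. For comparison, the factor $\kappa_\nu$, which leading-order slow roll omits, differs from one by about 2.7%.

### C. Reheating

The bound $r<0.034$ gives $H_e\le H_*<1.9\times10^{-5}$. For $w_{re}\le1/3$, Eq. (29) then requires $N_*<56.0+\frac12\ln(2n-1)$. For $n=2$ this means $n_s<0.965$, which lies about $1\sigma$ below the CMB value and $2.7\sigma$ below the value that includes DESI.

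## IV. Second attractor $n_s-1=-p/N$

### A. Dynamics of inflation

Now $\mathcal P_S\propto N^p$, with $p>0$. By Eq. (24), the attractor can hold exactly for all large $N$ if and only if $p>1$. For $B>0$, Eq. (28) gives

$$V_\infty-V\propto\begin{cases}\phi^{-2n(p-1)/(2n-p)},&1<p<2n,\\ e^{-\gamma\phi},&p=2n,\\ (\phi_\infty-\phi)^{2n(p-1)/(p-2n)},&p>2n,\end{cases} \tag{32}$$

where $\gamma>0$ is a constant and $\phi_\infty$ is the finite limiting value of the field. For $p=2n$ the relative correction to $d\phi/d\sigma$ is $O(1/\sigma)$, so $\phi$ is linear in $\ln\sigma$ up to a vanishing error. For $n=2$ we recover the exponents $4/5$ and $8$ that Ref. [7] found for $p=3/2$ and $p=3$.

### B. Cosmological perturbations

Equation (26) gives $z\propto x^{-1}(\ln x)^{-p/2}$ at large $x$. The condition used in Refs. [13, 14] is

$$\int^\infty x\,\big|z''/z-l(l+1)/x^2\big|\,dx<\infty,$$

and it forces $z$ to be asymptotic to a pure power of $x$. These attractors therefore violate it for every $l$.

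### C. Reheating

As an explicit example take $n=2$, $p=3/2$, $N_0=19$, $N_*=50$ and $H_e=10^{-6}$. Then $\mathcal P_1\ge4.9\times10^{-10}$, $S\le60$ and $\lambda^2>2\times10^4$, so Eq. (25) is satisfied.

The resulting model has $n_s=0.970$ exactly, within $1\sigma$ of both values in Ref. [1]. Since $h\le2$, it has $r\lesssim4\times10^{-4}$. Equation (29) gives $N_{\rm inst}=55.0$, and for $w_{re}=0$ we find $N_{re}\simeq20$ and $T_{re}\simeq4\times10^8$ GeV.

Reference [7] discarded $p=3/2$ on reheating grounds, using $n_s=0.965\pm0.004$. The present example shows that it is viable with the newer data.

## V. Third attractor $n_s-1=-\beta/N^q$

### A. Dynamics of inflation

For $q\ne1$ the spectrum is $\mathcal P_S\propto\exp[\beta N^{1-q}/(1-q)]$. If $0\le q<1$, Eq. (24) holds. Put $\Delta=\phi_\infty-\phi$. For $B>0$, Eq. (28) gives $\Delta\propto N^q\mathcal P_S^{-1/2n}$ and $V_\infty-V\propto N^q/\mathcal P_S$. Since $|\ln\Delta|\propto N^{1-q}$, we obtain

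$$V_\infty-V\propto\Delta^{2n}\,|\ln\Delta|^{-(2n-1)q/(1-q)}. \tag{33}$$

The quartic hilltop of Ref. [7] is the case $q=0$, $n=2$.

### B. Cosmological perturbations

If $q>1$, the spectrum tends to a constant and Eq. (24) fails. No history has such an index for all large $N$, and this includes the cases $q=2,3$ of Ref. [7].

These attractors can still be realized exactly on any finite interval where $1/2<n_s<1$. It suffices to join them smoothly to $1-2/N$ at larger $N$ and apply Section II E. The same is true of the second attractor with $p\le1$.

### C. Reheating

For $q>0$ the pivot scale has $N_*=[\beta/(1-n_s)]^{1/q}$, and Eq. (30) becomes

$$T_{re}=0.55\,H_e^{1/2}\exp\left\{-\frac{3(1+w_{re})}{1-3w_{re}}\left[N_{\rm inst}-\Big(\frac{\beta}{1-n_s}\Big)^{1/q}\right]\right\}. \tag{34}$$

The potential at the end of inflation, which was the obstacle in Ref. [7], is $V_e=(n+1)H_e^2/n$. Every value allowed by Eq. (25) occurs. For $w_{re}<1/3$, the condition $N_{re}\ge0$ requires $\beta\le(1-n_s)N_{\rm inst}^q$.

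## VI. Conclusions

We have solved the reconstruction problem for $K(X)=k_{n+1}X^n$ exactly within linear perturbation theory. The full spectrum determines the potential uniquely through Eqs. (13), (3) and (4). The attractor alone determines $z$ up to exponentially small terms, and Eqs. (20) and (22) bound the error of the power-law approximation at finite $N$.

The first attractor is realized exactly for every $n\ge1$. The second is realized for all large $N$ precisely when $p>1$, and the third, for $q\neq1$, precisely when $q<1$. In each realized case we found the asymptotic shape of the plateau, and the reheating temperature follows from Eq. (30).

Some limitations remain. The threshold (25) is sufficient but not optimal, and the models it produces have small $r$. Tensor modes were treated at leading order, reheating was described by a constant $w_{re}$, and we did not impose non-Gaussianity limits on $n$. A natural next step is a varying sound speed, for which the same extremal problem arises with the sound horizon as the time variable.
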